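\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title[Strong convergence of hyperfinite graph sequences]{A counting proof of strong convergence for hyperfinite graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that every weakly convergent, hyperfinite sequence of bounded degree graphs is Cauchy in Elek's geometric distance. The argument is finite and deterministic. A partition of one graph into large pieces is averaged to a system of weights, which can be read off in a second graph. These weighted pieces are then cut along a partition of the second graph into much smaller pieces. The tools are double counting and Pythagoras' theorem. No limit object, partitioning algorithm or rounding procedure is needed.
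\end{abstract}

\maketitle

{\bf Keywords:} Graph convergence; hyperfiniteness; fractional partitions.

\smallskip

{Mathematics subject classification:} \quad {05C60, 05C70, 47A35}.

\section{Introduction}

This note concerns two ways in which a sequence $(G_n)$ of finite graphs of bounded degree can converge. It converges {\em weakly} if the frequency of each local pattern has a limit \cite{BS}. It converges {\em strongly} if
\[
\lim_{n,m\to\infty}\delta_\rho(G_n,G_m)=0,
\]
where $\delta_\rho$ measures how much two graphs must be edited, after taking disjoint copies, to become isomorphic. {\sc Elek} \cite{Elek08} showed that strongly convergent sequences are weakly convergent and hyperfinite, and he conjectured the converse. That converse is the main theorem of {\sc Pogorzelski} \cite[Theorem~3.1]{Pog}, who uses it to prove convergence theorems for almost-additive and subadditive functions. It has been reached along the following routes.
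\begin{itemize}
\item The proof in \cite{Pog} quotes the Equipartition Theorem of {\sc Elek} \cite[Theorem~4]{Elek12}, which carries the difficulty. That result is obtained from limit graphings with random labels, a theorem of Kaimanovich, and a transfer theorem leading back to finite graphs.
\item {\sc Newman} and {\sc Sohler} \cite[Theorem~3.1]{NS} proved that a hyperfinite graph is determined by its local statistics, up to few edges. They rely on the randomized partitioning oracle of {\sc Hassidim, Kelner, Nguyen} and {\sc Onak} \cite{HKNO}.
\item {\sc Hayes} and {\sc Kunnawalkam Elayavalli} \cite{HK} recover a form of the Newman--Sohler theorem from sofic approximations of orbit equivalence relations.
\end{itemize}
The work in the two combinatorial routes goes into producing, by a local rule, partitions of two graphs with nearly the same numbers of pieces of each shape. Random labels are needed there to break symmetries.

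Our proof in Section~\ref{sec:hyper} produces no such partitions. Both graphs already have good partitions by hypothesis, and these need not resemble each other at all if we take them at {\em different scales}. We average a partition of $G_n$ into large pieces over all pieces with the same surroundings. This gives weights on overlapping pieces of $G_m$ which cover most vertices about once (Lemma~\ref{lem:average}). Few of these large pieces split a given small piece of $G_m$, on average. So the small pieces are contained in large ones with total weight about one, and copies of them can be cut out of copies of $G_n$ (Lemma~\ref{lem:cut}).

The closest earlier work is that of {\sc Schramm} \cite{Sch} and of {\sc Benjamini, Schramm} and {\sc Shapira} \cite[Section~4]{BSS}, who show that hyperfiniteness passes to graphs with similar statistics. The weights $w_r$ below are theirs. Lemma~\ref{lem:average} is a variant of the martingale step in \cite{Sch} and of \cite[Lemma~4.1]{BSS}: those papers select a good radius, whereas we average over radii and use orthogonality. {\sc Lov\'asz} \cite{Lov} treats such weights systematically as fractional partitions. All three papers go on to round the weights to a partition, randomly or greedily. The new point here, as far as we know, is that the count in Lemma~\ref{lem:cut} makes rounding unnecessary and yields the approximate isomorphism directly. Tiling large sets by much smaller ones is of course a classical device, familiar from Fekete's lemma and from \cite{OW}.

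The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and their immediate consequences. The theorem is proved in Section~\ref{sec:hyper}, without appeal to any of the results above. Section~\ref{sec:BAP} recalls how the Banach space-valued convergence theorem of \cite{Pog} follows.

\section{Graph convergence} \label{sec:prelim}

Fix $d\in\NN$ and let $\cG_d$ be the class of non-empty finite simple graphs with degrees at most $d$. We write $e(G)$ for the number of edges of $G$, and $NG$ for the disjoint union of $N$ copies of $G$. Subgraphs need not be induced. For $S\subseteq V(G)$, let $G[S]$ be the induced subgraph, $\partial S$ the set of edges with exactly one end in $S$, and $B_r(S)$ the subgraph induced by the vertices at distance at most $r$ from $S$. The {\em $r$-type} of $S$ is the isomorphism class of the pair $(B_r(S),S)$. The $r$-type of a vertex $x$ is that of $\{x\}$, and $p_r(G,\alpha)$ denotes the proportion of vertices of $G$ with $r$-type $\alpha$. For each $r$ there are finitely many $r$-types of vertices.

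\begin{Definition}[Weak convergence]
A sequence $(G_n)\subseteq\cG_d$ converges {\em weakly} if $p_r(G_n,\alpha)$ converges for all $r$ and $\alpha$.\footnote{In \cite{Pog} this is required only when $r$ is the radius of $\alpha$, which is equivalent. If $\alpha$ has radius $s<r$, then $p_r(G,\alpha)=p_s(G,\alpha)-\sum_\beta p_{s+1}(G,\beta)$, where $\beta$ runs over the rooted balls of radius $s+1$ whose $s$-ball is $\alpha$.}
\end{Definition}

For graphs $G,H$ with equally many vertices, let $\delta_S(G,H)$ be the minimum, over all identifications of their vertex sets, of the proportion of vertices whose $1$-balls in $G$ and $H$ differ as labelled graphs. For arbitrary $G,H\in\cG_d$ put
\[
\delta_\rho(G,H):=\inf\bigl\{\delta_S(pG,qH)\;:\;p,q\in\NN,\ p|V(G)|=q|V(H)|\bigr\}.
\]

\begin{Definition}[Strong convergence]
A sequence $(G_n)\subseteq\cG_d$ converges {\em strongly} if it is Cauchy with respect to $\delta_\rho$.
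\end{Definition}

If $G,H\in\cG_d$ have $v$ vertices each and both contain a copy of a graph $Y$, then
\begin{equation}\label{eq:common}
v\,\delta_S(G,H)\le (d+1)\bigl(e(G)+e(H)-2e(Y)\bigr).
\end{equation}
To see this, identify the vertex sets so that the two copies of $Y$ coincide. If the $1$-balls of a vertex differ, one of them contains an edge outside $Y$, and each edge of a graph lies in at most $d+1$ of its $1$-balls.

\begin{Definition}[Hyperfiniteness]
A family in $\cG_d$ is {\em hyperfinite} if for each $\eps>0$ there is $K\in\NN$ such that each member $G$ falls into components of at most $K$ vertices after deleting at most $\eps\,e(G)$ edges.
\end{Definition}

Call $S\subseteq V(G)$ a {\em $K$-piece} if $1\le|S|\le K$ and $G[S]$ is connected. Applying the definition with $\eps/d$, we find $K$ such that the vertex set of each member $G$ has a partition $\cP$ into $K$-pieces with {\em total boundary} $\sum_{P\in\cP}|\partial P|\le\eps|V(G)|$. All $K$-pieces containing a vertex $x$ lie in $B_{K-1}(x)$, so their number is at most some $M=M(d,K)$.

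A function of vertices, or of $K$-pieces, is {\em $r$-local} if it depends only on the $r$-type. We regard it as a function on types, so it can be evaluated in every graph of $\cG_d$. An $r$-local function is $s$-local for all $s\ge r$. Moreover:
\begin{enumerate}[(L1)]
\item If $g$ is an $r$-local function of vertices, then $S\mapsto\sum_{x\in S}g(x)$ is $r$-local, because $B_r(x)\subseteq B_r(S)$ for $x\in S$.
\item If $f$ is an $r$-local function of $K$-pieces, then $x\mapsto\sum_{S\ni x}f(S)$ is $(r+K)$-local, because $B_r(S)\subseteq B_{r+K}(x)$ for $S\ni x$.
\end{enumerate}

\section{Hyperfiniteness and weak convergence} \label{sec:hyper}

\begin{Theorem}[{\cite[Theorem~3.1]{Pog}}] \label{thm:main}
Every weakly convergent, hyperfinite sequence $(G_n)\subseteq\cG_d$ is strongly convergent.
\end{Theorem}

We prepare the proof with two lemmas. Sums over $S$ always run over the $K$-pieces of the graph in question. For a weight function $w$ on $K$-pieces, we write
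\[
W(x):=\sum_{S\ni x}w(S)
\]
for the total weight covering the vertex $x$. The first lemma replaces a partition by local weights.

\begin{Lemma}[Averaging] \label{lem:average}
For $K\in\NN$ and $\eps>0$ there is $R=R(d,K,\eps)$ with the following property. For every partition $\cP$ of a graph $G\in\cG_d$ into $K$-pieces, there is an $R$-local weight function $w$ with rational values in $[0,1]$ such that, in $G$,
\begin{enumerate}[(i)]
\item $\sum_S w(S)f(S)=\sum_{P\in\cP}f(P)$ for every $1$-local function $f$ of $K$-pieces;
\item $\sum_x|W(x)-1|\le\eps|V(G)|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For an $r$-type $\tau$, let $w_r(\tau)$ be the proportion of the $K$-pieces of $G$ of type $\tau$ that belong to $\cP$, and $0$ if there are no such pieces. Grouping the pieces of $G$ by type gives
\begin{equation}\label{eq:average}
\sum_S w_r(S)f(S)=\sum_{P\in\cP}f(P)\qquad\text{for every $r$-local }f.
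\end{equation}
Put $W_r(x):=\sum_{S\ni x}w_r(S)\in[0,M]$. If $g$ is an $r$-local function of vertices, then (L1) and \eqref{eq:average} give
\[
\sum_x W_r(x)g(x)=\sum_S w_r(S)\sum_{x\in S}g(x)=\sum_{P\in\cP}\sum_{x\in P}g(x)=\sum_x g(x).
\]
Thus $W_r-1$ is orthogonal in $\ell^2(V(G))$ to all $r$-local functions. It is itself $(r+K)$-local by (L2). Hence the functions
\[
W_K-1,\quad W_{2K}-1,\quad W_{3K}-1,\quad\dots
\]
are pairwise orthogonal, and each is bounded by $M$ in absolute value. Set $t:=\lceil M^2/\eps^2\rceil$, $R:=tK$ and $w:=\frac1t\sum_{j=1}^t w_{jK}$. Then (i) follows from \eqref{eq:average}. By Pythagoras' theorem, $\sum_x(W(x)-1)^2\le M^2|V(G)|/t\le\eps^2|V(G)|$, and the Cauchy--Schwarz inequality gives (ii).
\end{proof}

The second lemma rebuilds most of a graph from weighted pieces.

\begin{Lemma}[Cutting] \label{lem:cut}
Let $\cQ$ be a partition of $H\in\cG_d$ into $k$-pieces. Let $w\ge0$ be a weight function on the $K$-pieces of $H$, and let $N\in\NN$ be such that $Nw$ is integer-valued. Let $X$ be the disjoint union of $Nw(S)$ copies of $H[S]$ for every $S$. Then $X$ and $NH$ have a common subgraph $Y$ with
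\[
e(H)-\frac{e(Y)}{N}\;\le\;\sum_{Q\in\cQ}|\partial Q|+d\sum_x|W(x)-1|+dk\sum_S w(S)|\partial S|.
\]
\end{Lemma}

\begin{proof}
For $Q\in\cQ$, let $a(Q)$ be the total weight of the $K$-pieces that contain $Q$, and $b(Q)$ the total weight of those that meet $Q$ without containing it. Cutting each component of $X$ along $\cQ$, we find $Na(Q)$ copies of $H[Q]$ in $X$ for every $Q$, all of them disjoint. Let $Y$ consist of $N\min\{a(Q),1\}$ of these copies for every $Q$. Then $Y$ is also a subgraph of $NH$. Since $H[Q]$ has at most $d|Q|$ edges,
\[
e(H)-\frac{e(Y)}{N}\le\sum_{Q}|\partial Q|+d\sum_Q|Q|\max\{1-a(Q),0\}.
\]
For $x\in Q$ we have $W(x)=a(Q)+b(Q)$, so $\max\{1-a(Q),0\}\le|W(x)-1|+b(Q)$. Summing over all vertices,
\[
\sum_Q|Q|\max\{1-a(Q),0\}\le\sum_x|W(x)-1|+k\sum_Q b(Q).
\]
Finally, $H[Q]$ is connected, so if $S$ meets $Q$ without containing it, then an edge of $\partial S$ lies inside $Q$. For a given $S$ this happens for at most $|\partial S|$ sets $Q$. Therefore $\sum_Q b(Q)\le\sum_S w(S)|\partial S|$.
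\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$. Choose $k$ such that every $G_n$ has a partition into $k$-pieces with total boundary at most $\eps|V(G_n)|$. Then choose $K$ such that every $G_n$ has a partition into $K$-pieces with total boundary at most $\eps|V(G_n)|/k$. Let $R=R(d,K,\eps)$ be as in Lemma~\ref{lem:average}.

Given $n$ and $m$, put $G:=|V(G_m)|\,G_n$ and $H:=|V(G_n)|\,G_m$. These graphs have the same number $v$ of vertices, and the same type frequencies as $G_n$ and $G_m$ respectively. Let $\cP$ be the partition of $G$ into $K$-pieces and $\cQ$ the partition of $H$ into $k$-pieces inherited from the choices above. Let $w$ be the weight function that Lemma~\ref{lem:average} provides for $G$ and $\cP$.

We first carry the properties of $w$ over to $H$. Write $o(v)$ for a term whose ratio to $v$ tends to $0$ as $n,m\to\infty$, with $\eps,k,K,R$ fixed. If $g$ is $(R+K)$-local and $|g|\le dM$, then weak convergence gives
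\begin{equation}\label{eq:transfer}
\Bigl|\sum_{x\in V(G)}g(x)-\sum_{x\in V(H)}g(x)\Bigr|\le dMv\sum_\alpha\bigl|p_{R+K}(G_n,\alpha)-p_{R+K}(G_m,\alpha)\bigr|=o(v),
\end{equation}
uniformly in $g$. Taking for $g$ the degree, we get $e(G)=e(H)+o(v)$. By (L2) we may also take $g=|W-1|$, or $g(x)=\sum_{S\ni x}w(S)f(S)/|S|$, where $f(S)$ is $|\partial S|$ or the indicator that $S$ induces a copy of a given graph $F$. These $f$ are $1$-local, and $\sum_x g(x)=\sum_S w(S)f(S)$. So Lemma~\ref{lem:average} and \eqref{eq:transfer} show that, in $H$,
\begin{gather}
\sum_x|W(x)-1|\le\eps v+o(v),\qquad\quad\sum_S w(S)|\partial S|\le\frac{\eps v}{k}+o(v),\label{eq:cover}\\
\sum_{S:\,H[S]\cong F}w(S)=\bigl|\{P\in\cP:G[P]\cong F\}\bigr|+o(v)\label{eq:shapes}
\end{gather}
for each of the finitely many connected graphs $F$ with at most $K$ vertices.

Now let $N$ be a common denominator of the values of $w$, and apply Lemma~\ref{lem:cut} to $H$, $\cQ$ and $w$. By \eqref{eq:cover}, the resulting common subgraph $Y$ of $X$ and $NH$ satisfies
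\begin{equation}\label{eq:Y}
e(Y)/N\ge e(H)-(2d+1)\eps v-o(v).
\end{equation}
The graph $NG$ contains the disjoint union of $N$ copies of $G[P]$ for every $P\in\cP$. By \eqref{eq:shapes}, $X$ embeds in this union once we discard $N\cdot o(v)$ of its components, each with at most $dK$ edges. What remains of $Y$ is a common subgraph of $NG$ and $NH$, and it still satisfies \eqref{eq:Y}. Since $e(G)=e(H)+o(v)$, inequality \eqref{eq:common} yields
\[
\delta_\rho(G_n,G_m)\le\delta_S(NG,NH)\le2(d+1)(2d+1)\,\eps+o(1)\qquad(n,m\to\infty).
\]
As $\eps$ was arbitrary, $(G_n)$ is Cauchy with respect to $\delta_\rho$.
\end{proof}

\begin{Remark}
We used that both graphs have good partitions, which is the hypothesis of Theorem~\ref{thm:main}. The finitary statement \cite[Theorem~5]{Elek12} of the Newman--Sohler theorem assumes this for only one of two graphs of equal order, and it takes no copies. These refinements are not part of Theorem~\ref{thm:main}, and we do not reprove them.
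\end{Remark}

\section{A Banach space-valued convergence theorem} \label{sec:BAP}

For completeness we include the application made in \cite[Section~4]{Pog}, with the argument given there. A map $\Phi$ from $\cG_d$ to a Banach space is {\em almost-additive} if there is $D>0$ such that
\[
\|p\,\Phi(G)-q\,\Phi(H)\|\le D\,\delta_S(pG,qH)\,p|V(G)|\qquad\text{whenever }p|V(G)|=q|V(H)|.
\]

\begin{Corollary}
If $\Phi$ is almost-additive and $(G_n)\subseteq\cG_d$ is weakly convergent and hyperfinite, then $\Phi(G_n)/|V(G_n)|$ converges in norm.
\end{Corollary}

\begin{proof}
Dividing by $p|V(G)|$ and taking the infimum over $p$ and $q$ shows that $G\mapsto\Phi(G)/|V(G)|$ is $D$-Lipschitz with respect to $\delta_\rho$. By Theorem~\ref{thm:main}, it maps $(G_n)$ to a Cauchy sequence.
\end{proof}

\end{document}
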